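\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage{enumitem}

\title{Instance Optimality and Adaptive Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\present}{\texttt{present}}
\newcommand{\absent}{\texttt{absent}}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dd}[2]{d(#1\,\|\,#2)}
\setlist[enumerate]{label=(\alph*),itemsep=1pt,topsep=3pt}

\allowdisplaybreaks

\begin{document}
\maketitle

\begin{abstract}
A filter stores a set of $n$ elements in a few bits per element, at the price of occasional false positives. An adaptive filter changes its representation after a false positive, and on skewed workloads it can make far fewer mistakes than its size would suggest. How few mistakes are possible on a given workload? Can one filter achieve that number on every workload?

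We answer both questions. We give a convex program $\OPT_b$ that lower bounds, for every query distribution, the false positive rate of every filter with $b-o(1)$ bits per element. The bound holds even if the filter is rebuilt before each query by someone who knows the distribution.

We then design a filter that is \defn{instance optimal}. For any constant $\delta>0$ it uses $b+\delta$ bits per element, knows nothing about the workload, and incurs at most $\OPT_b+O(n)$ expected false positives on every interval of every query sequence of polynomial length. The coefficient of $\OPT_b$ is exactly one. Queries take constant time, and each false positive costs constant amortized expected work.

For constant $b$, the guarantee holds with high probability against an adaptive adversary. In this case the filter is also dynamically optimal: measured in bits read from remote storage, it is $O(1)$-competitive with every data structure of $bn$ bits that is given the whole query sequence in advance.
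\end{abstract}

\section{Introduction}
\label{sec:intro}

A \defn{filter}~\cite{Bloom} represents a set $S$ of $n$ elements from a universe $U$. It must answer \present{} on each element of $S$. On a \defn{negative}, meaning an element of $U\setminus S$, it should answer \absent{}; if it does not, the query is a \defn{false positive}. A filter usually sits in fast local memory and guards a slow remote copy of $S$, so each false positive wastes a remote access. With $b$ bits per element, the best false positive probability for a single query is essentially $\epsilon=2^{-b}$~\cite{Carter,DP,Porat}. We write $\epsilon$ for $2^{-b}$ throughout.

\paragraph{Adapting to False Positives.}
Real workloads repeat queries, and an \defn{adaptive} filter takes advantage of this by correcting its mistakes~\cite{MPR,Broom}. There are two standard ways to say that it does so well. Bender et al.~\cite{Broom} bound the \defn{sustained false positive rate}, which is the probability that an adversary who sees the filter's answers can name a false positive. Kopelowitz, McCauley, and Porat~\cite{KMP} ask for \defn{support optimality}: a sequence whose set of distinct negatives is $Q$ should cause about $\epsilon|Q|$ false positives. They show that a cuckoo filter with $2n$ slots of $\log(1/\epsilon)$ bits can achieve $\epsilon|Q|+O(\epsilon^2|Q|+\log^4n)$ on sequences of $n$ queries.

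Neither notion says how well a filter ought to do on a long, skewed workload. The first gives no credit for skew. The second cannot be met once $Q$ is large and the sequence is long, because a small filter cannot keep all of $Q$ fixed. The filter then has to decide which negatives deserve its bits.

\paragraph{Instance Optimality.}
The strongest natural goal is to do as well, on each workload, as the best filter of the same size designed for that workload. The competitor may use fingerprints, caches, cascades of filters, or an encoding that nobody has thought of. We only forbid it to have the names of the popular elements written into its lookup code for free. Section~\ref{sec:lower} gives the definition.

Here ``the same size'' has to be taken seriously. Suppose that the queries are uniform over $2n/\epsilon$ negatives. We will see that with $b$ bits per element the best long-run false positive rate is $\Theta(\epsilon)$, while with $b+3$ bits it is zero. So the $O(n)$ term in the usual space bounds for adaptive filters can be worth more than any factor in the error. We allow our filter only $\delta n$ extra bits, for an arbitrarily small constant $\delta$.

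\paragraph{Remote Accesses.}
A small filter cannot be adaptive without some access to remote storage~\cite{Broom}. As in earlier work, our filter touches remote storage only after answering \present{}, when an access is being made anyway. It does $O(1)$ amortized expected work there per false positive. In particular, it records nothing about the queries that it answers correctly.

\subsection{Results}

Let $w_x$ be the number of times that the negative $x$ is queried, or the probability that it is queried. Let $\dd{a}{p}=a\log\frac ap+(1-a)\log\frac{1-a}{1-p}$, with logarithms in base two. Our benchmark is
\begin{equation}
\label{eq:opt}
\OPT_b(w)=\min\Big\{\sum_{x\notin S}w_xp_x \;:\; n\log\frac1p+\sum_{x\notin S}\dd{p_x}{p}\le bn\Big\},
\end{equation}
where $p\in(0,1]$ and $p_x\in[0,1]$. One should picture a filter that accepts a $p$ fraction of the universe, and pays $\dd{p_x}{p}$ bits to move the acceptance probability of $x$ from $p$ to $p_x$.

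In Section~\ref{sec:filter} we describe the \defn{Hindsight Filter}, and in Section~\ref{sec:upper} we prove our main result (Theorems~\ref{thm:main} and~\ref{thm:small}). For any $3\le b=O(\log n)$, the filter uses $(b+\delta)n$ bits and answers queries in constant time. On any interval of any query sequence of polynomial length, it incurs at most
\[
\OPT_b(w)+O(n)
\]
false positives in expectation, where $w$ counts the queries in that interval. It also incurs at most $\epsilon|Q|$ expected false positives in total whenever $|Q|\le cn/\epsilon$, for a constant $c=c(\delta)>0$. This is support optimality with no additive term, over polynomially many queries, within $\delta n$ bits of the static space bound. For constant $b$, the first bound holds with high probability against an adaptive adversary, and the sustained false positive rate is at most $e\epsilon$.

In Section~\ref{sec:skew} we evaluate the benchmark. For a Zipf distribution with exponent $z>1$, as $\epsilon\to0$, the optimal false positive rate is
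\[
(1+o(1))\,\frac{\Gamma(1-1/z)^z}{z\,\zeta(z)}\Big(\frac en\Big)^{z-1}\epsilon^z .
\]

In Section~\ref{sec:lower} we prove that the benchmark cannot be beaten. On every query distribution, the Hindsight Filter incurs at most $O(n)$ more expected false positives than \emph{any} filter with $bn$ bits. Against filters that must also discover the workload, it is within a constant factor with no additive term (Theorem~\ref{thm:instance}). Finally, for constant $b$ and arbitrary sequences, it reads at most a constant times as many remote bits as any scheme that is given the entire sequence in advance, plus $O(n)$ (Theorem~\ref{thm:dynamic}).

These results have limits. The set $S$ is fixed and the hash functions are ideal, as in the analysis of~\cite{KMP}. When $b$ grows with $n$, our guarantees are only for sequences chosen in advance. The constants in our remote work bounds are exponential in $\poly(1/\delta)$, and in $\poly(2^b/\delta)$ for the adversarial guarantee, so we do not propose the filter for use in practice.

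\subsection{Related Work}

Adaptive cuckoo filters are due to Mitzenmacher, Pontarelli, and Reviriego~\cite{MPR}. The broom filter~\cite{Broom} has sustained false positive rate $\epsilon$ in $(1+o(1))n\log(1/\epsilon)+O(n)$ bits, and supports insertions and deletions. The telescoping filter~\cite{Telescoping} and the adaptive quotient filter~\cite{AQF} are practical designs with related guarantees. Bender et al.~\cite{AdaptCache} prove upper bounds for particular adaptive and cache-augmented filters on Zipf distributions. Stacked filters~\cite{Stacked} tune a cascade of filters to known or observed frequent negatives, and Sabale et al.~\cite{Train} compare these approaches experimentally. We know of no earlier result that compares an adaptive filter with the best possible filter for each workload.

Weighted and Daisy Bloom filters~\cite{Weighted,Daisy} also use the query distribution. They consult an oracle for it whose size is not counted, and the bounds of~\cite{Daisy} leave a gap of order $n$ bits. In our setting, the cost of remembering which negatives are popular is the whole problem.

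Space lower bounds are known for filters with a list of forbidden negatives~\cite{AQF}, and for a finite set of equally weighted negatives~\cite{Chained}. Hurley and Waldvogel~\cite{HW} and Guo and Li~\cite{GuoLi} treat static membership as a rate-distortion problem. Our Lemma~\ref{lem:lower} is a weighted bound of the same kind. Our main contribution is to attain it online, from false positives alone.

We borrow several tools. Storing one short seed per bucket comes from perfect hashing~\cite{CHD}. Our way of choosing these seeds is the channel simulation method of Bennett et al.~\cite{BSST}. Our learner is follow-the-regularized-leader~\cite{Shalev} with importance-weighted feedback~\cite{ACFS}; online convex optimization was applied to caching in~\cite{Paschos}. Periodic rehashing appears in~\cite{Broom}, and Section~\ref{sec:small} uses a weighted analogue of the chain rule of~\cite{Chained}. Comparing algorithms up to relabeling is in the spirit of~\cite{ABC}, and phase arguments with extra memory go back to Sleator and Tarjan~\cite{ST}.

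\section{The Hindsight Filter}
\label{sec:filter}

This section describes the filter for constant $b$. Section~\ref{sec:small} reduces larger $b$ to this case. Appendix~\ref{sec:symbols} lists the main symbols.

We work on a RAM with $\Theta(\log n)$-bit words, and $n$ is sufficiently large. The universe size $u=|U|$ and the number of queries $T$ are at most $\poly(n)$. \defn{With high probability} (w.h.p.) means with probability $1-1/\poly(n)$ for a polynomial of our choice. We have free constant-time access to uniform random hash functions that are independent of the input. The filter obtains \emph{fresh} hash functions by incrementing a counter that it stores. Space always means local space. Unless stated otherwise, sums over $x$ range over all negatives.

\subsection{Profiles}

A \defn{profile} $P$ consists of a \defn{background rate} $p\in(0,1]$ and a rate $p_x\in[0,1]$ for each negative $x$. Its \defn{size} is
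\[
\size(P)=n\log(1/p)+\sum_x\dd{p_x}{p},
\]
which is a convex function of $P$. We call $y_x=p-p_x$ the \defn{discount} of $x$. For $0\le a\le p<1$, differentiating in $p$ shows that
\[
\dd{a}{p}=\log e\int_a^p\frac{s-a}{s(1-s)}\,ds .
\]
Three facts follow, by bounding $s-a\le s$, by rescaling $s$, and by substituting $s=p-v$, respectively.
\begin{enumerate}[label=(D\arabic*),leftmargin=3.5em]
\item $\dd{a}{p}\le(\log e)(p-a)/(1-p)$.
\item $\dd{\theta a}{\theta p}\le\dd{a}{p}$ if $0<\theta\le1$, and $\dd{\theta a}{\theta p}\le\frac{\theta}{1-\theta p}\,\dd{a}{p}$ if $1\le\theta<1/p$.
\item For $0\le y\le p\le1/2$, the quantity $\dd{p-y}{p}$ is nondecreasing in $y$ and nonincreasing in $p$.
\end{enumerate}

\begin{definition}
A profile is \defn{$b$-normal} if its size is at most $bn$, all of its discounts are nonnegative, and
\[
2^{-b}\le p\le e2^{-b},\qquad \sum_xy_x\le n(1-p).
\]
\end{definition}

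The $b$-normal profiles form a compact convex set. The next lemma says that no other profiles are needed. This matters because a normal profile has $\sum_xy_x^2\le n$ however large $U$ is, which is what will let us learn a good profile from $O(n)$ false positives.

\begin{lemma}
\label{lem:opt}
Let $b\ge3$, and let $w$ and $w'$ be nonnegative weights.
\begin{enumerate}
\item The minimum in~\eqref{eq:opt} is attained by a $b$-normal profile.
\item $\OPT_{b+a}(w)\le2^{-a}\OPT_b(w)$ for all $a\ge0$.
\item $\OPT_b(w)$ is concave in $w$, and $\OPT_b(w)+\OPT_b(w')\le\OPT_b(w+w')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By compactness there is an optimal profile, say with rates $p_0$ and $(p_x)$. Let $\phi(s)$ be the size of the profile with rates $s$ and $(\min\{p_x,s\})$, so that $\phi(p_0)\le bn$. On $(0,1)$, the derivative of $\phi$ has the sign of
\[
\chi(s)=\sum_x\max\{s-p_x,0\}-n(1-s).
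\]
The function $\chi$ is continuous, increasing, and negative near $0$. Let $p$ be the largest $s\le p_0$ with $\chi(s)\le0$. (If $p_0=1$, then every $p_x$ is $1$ and $p=1$.) Then $\phi(p)\le\phi(p_0)$. Hence the profile with rates $p$ and $(\min\{p_x,p\})$ is optimal. It has $\sum_xy_x\le n(1-p)$, and its size forces $p\ge2^{-b}$.

If $p>e2^{-b}$, multiply all rates by $e2^{-b}/p$. This preserves the inequality on the discounts and does not increase the objective. By (D1), the new size is at most $n\log(2^b/e)+n\log e=bn$.

(b) Multiply all rates of an optimal normal profile by $2^{-a}$, and apply (D2).

(c) $\OPT_b$ is a minimum of linear functions of $w$.
\end{proof}

\subsection{Parameters and Internal State}

Fix $\delta\in(0,1]$ and $3\le b=O(1)$. Let $\gamma\le1/4$ be the reciprocal of an integer, chosen small enough in terms of $\delta$ for Lemma~\ref{lem:repair}. Set
\begin{equation}
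\label{eq:params}
\beta=b+\frac\delta2,\quad \eta=1-2^{-\delta/2},\quad m=\lceil\gamma n\rceil,\quad
k=\Big\lceil\frac{50\cdot2^\beta}{\eta\gamma}\Big\rceil,\quad
R=\Big\lceil\frac{4k2^\beta}{\eta\gamma}\Big\rceil^2 .
\end{equation}
All of these except $m$ are $O(1)$.

The filter measures time by its own mistakes. A \defn{round} ends at its $m$th false positive, and an \defn{epoch} consists of $R$ consecutive rounds.

A \defn{seed table} with $N$ buckets and density $\rho$ uses two hash functions. The first, $h$, sends each element to a uniform bucket in $\{1,\ldots,N\}$. The second assigns to each element $x$ and positive integer $s$ a bit $g(x,s)$ that is $1$ with probability $\rho$; we then say that $s$ \defn{accepts} $x$. The table stores a positive integer $s_i$, the \defn{seed}, for each bucket $i$. The table accepts $x$ if $s_{h(x)}$ accepts $x$.

The local state consists of two seed tables, called the \defn{main table} and the \defn{repair table}, and $O(1)$ further words. Both tables are rebuilt with fresh hash functions at the start of each round. Remote storage holds $S$ and a \defn{score} $c_x$ for each false positive of the current epoch. All other negatives have score $0$, and all scores are reset to $0$ when an epoch begins.

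\subsection{Operations}
\label{sec:ops}

\paragraph{Query.} The filter answers \present{} if both tables accept the query.

\paragraph{Choosing a profile.}
Use $(p,(y_x))$ as coordinates for profiles, with the Euclidean norm $\|P\|^2=np^2+\sum_xy_x^2$. Let $P_1$ be the profile with all rates equal to $2^{-\beta}$. At the start of round $\tau$ of an epoch, let $P_\tau$ be the unique $\beta$-normal profile minimizing
\begin{equation}
\label{eq:ftrl}
\Phi_\tau(P)=\sum_xc_xp_x+k\sqrt R\,\|P-P_1\|^2 ,
\end{equation}
where the $c_x$ are the current scores. The filter rounds $P_\tau=(p,(y_x))$ by finding multiples $r$ and $\tilde y_x$ of $1/k$ with
\begin{equation}
\label{eq:round}
p+1/k\le r\le p+3/k,\qquad \max\{0,y_x-2/k\}\le\tilde y_x\le y_x .
\end{equation}
The \defn{rounded profile} has background rate $r$ and rates $r_x=r-\tilde y_x$.

\paragraph{Building the main table.}
The main table has density $r$ and $N=\lceil n/B\rceil$ buckets, where the constant $B$ is chosen last, in Lemma~\ref{lem:maintable}. Put $r_x=1$ for $x\in S$, and let $V=\{x\in U: r_x\ne r\}$. Partition $V$ into \defn{groups}: two elements are in the same group if they have the same bucket and the same rate. For each $x\in V$, toss an independent coin $\xi_x\in\{0,1\}$ with mean $r_x$. The seed of a bucket is the least $s$ that accepts exactly $\sum_{x\in G}\xi_x$ elements of every group $G$ in that bucket.

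\paragraph{Fixing false positives.}
The repair table has density $1-\gamma$ and $m$ buckets. At all times, the seed of a bucket is the least $s$ that accepts all elements of $S$ in the bucket and rejects all false positives of the current round in the bucket. On a false positive $x$, the filter restores this invariant for the bucket of $x$, searching upward from the current seed. It also adds $1/r_x$ to $c_x$.

\medskip
Both tables always accept all of $S$, so there are no false negatives. If a seed exceeds a suitable polynomial in $n$, or the local state would exceed $(b+\delta)n$ bits, the filter \defn{gives up} and answers \present{} from then on. The space bound therefore always holds.

\section{Bounding the False Positives by the Best Profile in Hindsight}
\label{sec:upper}

For an interval $I$ of the query sequence, let $\FP(I)$ be the number of false positives in $I$, and let $w^I_x$ be the number of queries to $x$ in $I$. An \defn{adaptive adversary} may choose each of its at most $T$ queries after seeing the earlier answers.

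\begin{theorem}
\label{thm:main}
Fix constants $\delta\in(0,1]$ and $b_{\max}$. There are constants $C$ and $c\in(0,1)$ such that the following holds for $3\le b\le b_{\max}$. The Hindsight Filter uses $(b+\delta)n$ local bits and $O(n)$ remote words, and answers each query in $O(1)$ worst-case time. Its expected remaining work, including all remote accesses, is $O(n)$ plus $O(1)$ per false positive. Furthermore:
\begin{enumerate}
\item Against any adaptive adversary, w.h.p.\ every interval $I$ satisfies $\FP(I)\le\OPT_b(w^I)+Cn$.
\item On a fixed sequence with $|Q|\le cn/\epsilon$ distinct negatives, the expected number of false positives is at most $\epsilon|Q|$.
\item The sustained false positive rate is at most $e\epsilon$.
\end{enumerate}
\end{theorem}

For sequences fixed in advance, the constants can be made independent of $b$.

\begin{theorem}
\label{thm:small}
Fix a constant $\delta\in(0,1]$. There are constants $C$ and $c\in(0,1)$ such that for every $3\le b=O(\log n)$ there is a filter with the space and time bounds of Theorem~\ref{thm:main} that satisfies the following on every fixed query sequence.
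\begin{enumerate}
\item Every interval $I$ has $\E[\FP(I)]\le\OPT_b(w^I)+Cn$.
\item If $|Q|\le cn/\epsilon$, the expected number of false positives is at most $\epsilon|Q|$.
\end{enumerate}
\end{theorem}

Usual regret bounds lose a term that grows with $T$, which would be useless here because $\OPT_b$ may be zero. Two features of the design avoid this. The repair table makes each negative count at most once per round, however often it is queried. And since rounds are measured in false positives, a regret of a small fraction of $n$ per round is a small fraction of the filter's own cost. By Lemma~\ref{lem:opt}(b), $\delta/2$ extra bits per element pay for that fraction.

\subsection{Proof of Theorem~\ref{thm:main}}

We analyze a version of the filter that never gives up, and show that w.h.p.\ it has no reason to. We use two published data structures.
\begin{itemize}[itemsep=1pt,topsep=3pt]
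\item A bit vector of length $L=O(n)$ with $N$ ones can be stored in $\log\binom LN+o(n)$ bits, after $O(n)$ preprocessing, so that the $i$th one can be located in $O(1)$ time~\cite{RRR}. By marking boundaries, $N$ nonempty strings of $O(\log n)$ bits each and total length $L$ can thus be stored in $L+N\log(eL/N)+o(n)$ bits with $O(1)$ access time.
\item An array of $\Theta(n)$ nonempty strings of $O(\log n)$ bits each and total length at most $L$ can be maintained in $O(L)$ bits, with reads in $O(1)$ time and writes in $O(1)$ amortized expected time~\cite{BB}.
\end{itemize}
We also use two standard facts about hashing $O(n)$ elements into $N=\Theta(n)$ buckets. W.h.p.\ every bucket has load $O(\log n)$. For any constant $A\ge1$, the load $X$ of a bucket satisfies
\begin{equation}
\label{eq:mgf}
\E[A^X]\le\big(1+(A-1)/N\big)^{O(n)}=O(1).
\end{equation}

\begin{lemma}
\label{lem:seeds}
Let $s_1,\ldots,s_N$, with $N=\Theta(n)$, be independent geometric variables with success probabilities $\nu_i\ge1/\poly(n)$. W.h.p.\ every $s_i$ is at most $\poly(n)$, and their total length in binary is at most $2N+\sum_i\log(1/\nu_i)$.
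\end{lemma}
\begin{proof}
The first claim is the geometric tail bound. Since $\E[\prod_is_i\nu_i]=1$, Markov's inequality gives $\sum_i\log(s_i\nu_i)\le N$ with probability at least $1-2^{-N}$. The length of $s_i$ is at most $1+\log s_i$.
\end{proof}

We first check that the filter can find its profile quickly, and that rounding does not increase the size.

\begin{lemma}
\label{lem:rounding}
The rounded profile can be computed in $O(n)$ expected time. It has size at most $\beta n$, and it satisfies $r\le1/2$, $|V|=O(n)$, and
\begin{equation}
\label{eq:rx}
p_x+1/k\le r_x\le p_x+5/k\quad\text{for every negative }x.
\end{equation}
\end{lemma}
\begin{proof}
Inequality~\eqref{eq:rx} follows from~\eqref{eq:round}, and $r\le e/8+3/k\le1/2$. Rounding raises the background rate and lowers the discounts, so by (D3) it does not increase the size.

A negative with score $0$ has discount $0$ in $P_\tau$, since zeroing a positive discount would preserve normality and decrease $\Phi_\tau$. Thus $|V|\le n+Rm$. By uniqueness of the minimizer, negatives with equal scores have equal discounts. There are at most $(k+1)^R=O(1)$ possible scores. After counting the elements with each score, we are left with a convex program in $O(1)$ variables. Its coefficients are at most $\poly(n)$, and its feasible region contains a ball of radius $1/\poly(n)$ near $p=2^{1-\beta}$, $y=0$. The ellipsoid method~\cite{GLS} solves it to any accuracy $1/\poly(n)$ in polylogarithmic time. Since $\Phi_\tau$ is strongly convex, this determines each coordinate to within $1/(2k)$, which suffices for~\eqref{eq:round}.
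\end{proof}

The main table realizes the rounded profile exactly, in about as many bits as the size of that profile.

\begin{lemma}
\label{lem:maintable}
Given the rounded profile, the main table accepts each $x$ with probability $r_x$, independently for different $x$. It is built in $O(n)$ expected time. If $B$ is a large enough constant, then w.h.p.\ it can be stored in the size of the rounded profile plus $\delta n/4$ bits, with $O(1)$ query time.
\end{lemma}
\begin{proof}
Condition on the bucket hash. The numbers of accepted elements in the groups are independent, and the number for $G$ is binomial with parameters $|G|$ and $r_G$, the common rate in $G$. Given these numbers, the accepted subsets are uniform and independent, by symmetry. This is the joint distribution of independent coins with means $r_x$. For $x\notin V$, the values $g(x,\cdot)$ play no part in choosing the seeds, so $x$ is accepted independently with probability $r$.

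Now fix the coins as well. Let $\nu_G$ be the probability that a given seed accepts the prescribed number of elements of $G$. The seeds are independent and geometric. If bucket $i$ contains $v_i$ elements of $V$, its success probability is $\prod_G\nu_G\ge k^{-v_i}$, where the product is over its groups. Each trial takes $O(v_i+1)$ time, so~\eqref{eq:mgf} gives the time bound. W.h.p.\ all success probabilities are at least $1/\poly(n)$.

It remains to bound $Z=\sum_G\log(1/\nu_G)$. Averaged over the coins, $\log(1/\nu_G)$ is the cross entropy of $\mathrm{Bin}(|G|,r_G)$ relative to $\mathrm{Bin}(|G|,r)$. This is the entropy of the former, which is at most $\log(|G|+1)$, plus the divergence $|G|\,\dd{r_G}{r}$. The divergences sum to the size of the rounded profile, because $\dd{1}{r}=\log(1/r)$. Each bucket has at most $k+1$ groups, so by concavity the entropies sum to at most
\[
(k+1)N\log(1+|V|/N)=O\big((n/B)\log B\big),
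\]
with a hidden constant independent of $B$.

The variable $Z$ is a function of the $O(n)$ independent pairs $(h(x),\xi_x)$ for $x\in V$. Adding one element to a group multiplies $\nu_G$ by a factor between $1/k$ and $|V|$, so changing one pair changes $Z$ by $O(\log n)$. By McDiarmid's inequality, $Z\le\E[Z]+o(n)$ w.h.p. Lemma~\ref{lem:seeds} and the representation of~\cite{RRR} add another $O((n/B)\log B)$ bits. For large $B$, the total overhead is at most $\delta n/4$.
\end{proof}

For the repair table there is a complication: the adversary influences which elements become false positives. We handle this by comparing with a table that rejects a larger set, whose hash values the adversary cannot influence.

\begin{lemma}
\label{lem:repair}
If $\gamma$ is small enough in terms of $\delta$, then against any adaptive adversary, w.h.p.\ the repair table fits in $\delta n/8$ bits throughout a round, with $O(1)$ query time. It is maintained in $O(n)$ expected time per round.
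\end{lemma}
\begin{proof}
Condition on earlier rounds, on the adversary's coins, and on the main table. Call a negative a \defn{candidate} if the main table accepts it. Let $Y$ consist of the first $2m$ distinct candidates queried in the round, padded with dummy elements if there are fewer. Nothing that happens before the first query to a candidate depends on its repair hash values. So the hash values of the successive elements of $Y$ are independent of each other and of those of $S$, and have their original distribution.

Given the past, the first query to a candidate is a false positive with probability $1-\gamma\ge3/4$. By Azuma's inequality, with probability $1-e^{-\Omega(n)}$ the round ends before any candidate outside $Y$ is queried. In that case, the seed of bucket $i$ never exceeds the least $s_i^*$ that accepts the $n_i$ elements of $S$ in the bucket and rejects the $m_i$ elements of $Y$ in it.

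Given the buckets, the $s_i^*$ are independent and geometric, with $\nu_i=(1-\gamma)^{n_i}\gamma^{m_i}$. We have
\[
\sum_i\log\frac1{\nu_i}=n\log\frac1{1-\gamma}+2m\log\frac1\gamma=O\Big(\gamma n\log\frac1\gamma\Big).
\]
By Lemma~\ref{lem:seeds} and~\cite{BB}, the table takes $O(\gamma n\log(1/\gamma))$ bits, with a hidden constant independent of $\gamma$. This is at most $\delta n/8$ for small $\gamma$.

Remote storage keeps a list of the relevant elements of each bucket. Seeds only increase, so bucket $i$ costs $O((n_i+m_i+1)s_i^*)$ time, which has expectation $O(1)$ by~\eqref{eq:mgf}. The exceptional event contributes $o(1)$, since the actual filter tries only $\poly(n)$ seeds before giving up.
\end{proof}

A union bound over the at most $T$ rounds shows that w.h.p.\ the filter never gives up. Each round takes $O(n)$ expected work given the earlier rounds, and each round but the last has $m=\Omega(n)$ false positives. This proves the space and time bounds.

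We turn to the false positives. For round $\tau$ of an epoch, define a linear function of a profile $P$ by
\[
\ell_\tau(P)=\sum_{x\text{ a false positive of round }\tau}p_x/r_x,
\]
where $p_x$ is the rate in $P$, and $r_x$ is the rounded rate used in round $\tau$.

\begin{lemma}
\label{lem:regret}
In a complete epoch, every $\beta$-normal profile $P^*$ satisfies
\[
\sum_{\tau=1}^R\ell_\tau(P_\tau)\le\sum_{\tau=1}^R\ell_\tau(P^*)+3kn\sqrt R .
\]
\end{lemma}
\begin{proof}
A round has $m\le n$ false positives, all distinct, and $1/r_x\le k$. By Cauchy--Schwarz, $\ell_\tau$ is Lipschitz with constant $k\sqrt{2n}$ in our norm. Put $\mu=k\sqrt R$. We have $\Phi_{\tau+1}=\Phi_\tau+\ell_\tau$; define $\Phi_{R+1}$ and its minimizer $P_{R+1}$ accordingly. Since $P_\tau$ minimizes $\Phi_\tau$ over a convex set, $\Phi_\tau(P)\ge\Phi_\tau(P_\tau)+\mu\|P-P_\tau\|^2$ on that set. With $a=\|P_{\tau+1}-P_\tau\|$, this gives
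\[
\Phi_{\tau+1}(P_{\tau+1})\ge\Phi_\tau(P_\tau)+\mu a^2+\ell_\tau(P_\tau)-k\sqrt{2n}\,a\ge\Phi_\tau(P_\tau)+\ell_\tau(P_\tau)-\frac{k^2n}{2\mu}.
\]
Sum over $\tau$, and use $\Phi_1(P_1)=0$ and $\Phi_{R+1}(P_{R+1})\le\Phi_{R+1}(P^*)$. We obtain
\[
\sum_\tau\ell_\tau(P_\tau)\le\sum_\tau\ell_\tau(P^*)+\mu\|P^*-P_1\|^2+\frac{Rk^2n}{2\mu}.
\]
Normality gives $\|P^*-P_1\|^2\le2n$, and the lemma follows.
\end{proof}

The next lemma is the heart of the proof. It says that an epoch ends only if no profile of size $bn$, even one chosen after the fact, would have done better during that epoch.

\begin{lemma}
\label{lem:epoch}
Against any adaptive adversary, w.h.p.\ every complete epoch $J$ satisfies $\OPT_b(w^J)\ge Rm$.
\end{lemma}
\begin{proof}
A query to a negative $x$ is an \defn{exposure} if it is the first query to $x$ in its round that the repair table accepts. Every false positive is an exposure. Indeed, if $x$ had been exposed earlier in the round, then either the main table rejects $x$, or $x$ was a false positive then and the repair table has rejected it since.

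Fix the adversary's coins and all repair hash functions, and reveal whether the main table accepts $x$ only when $x$ is exposed. The revealed information determines all answers. By Lemma~\ref{lem:maintable},
\begin{equation}
\label{eq:exposure}
\text{given the past, an exposure of $x$ is a false positive with probability exactly $r_x$.}
\end{equation}

\emph{Rounds have few exposures.} Let $\Lambda=\lceil3n2^\beta\rceil$. By normality and~\eqref{eq:rx}, the rates $r_x$ of any $\Lambda$ distinct negatives sum to at least $\Lambda2^{-\beta}-n\ge2n$. A round has at most $n$ false positives. By Azuma's inequality, it reaches $\Lambda$ exposures with probability $e^{-\Omega(n)}$. So we may assume that the epoch has at most $R\Lambda$ exposures, and we stop the martingales below after that many steps.

\emph{Scores estimate exposures.} Let $E_x$ count the exposures of $x$ so far in the epoch, and let $\Delta_x=c_x-E_x$. An exposure of $x$ changes $\Delta_x$ by an amount $X$, equal to $1/r_x-1$ on a false positive and to $-1$ otherwise. By~\eqref{eq:exposure}, $X$ has conditional mean zero. Also $|X|\le k$, and hence $|\Delta_x|\le Rk$ at all times.

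Thus $\sum_x\Delta_x$ is a martingale with bounded increments. The exposure changes $\sum_x\Delta_x^2$ by $X^2+2X\Delta_x$, where $\Delta_x$ is the value just before it. The terms $2X\Delta_x$ are also bounded martingale increments. There are $O(n)$ steps, so by Azuma's inequality, with probability $1-e^{-\Omega(n)}$ the epoch ends with
\begin{equation}
\label{eq:delta}
\sum_x\Delta_x\le n,\qquad \sum_x\Delta_x^2\le k^2R\Lambda+n\le5k^2R2^\beta n .
\end{equation}
In particular, $\sum_xc_x\le R\Lambda+n\le5R2^\beta n$. A union bound extends all this to every epoch. The rest of the argument is deterministic, and $c_x$, $E_x$, and $\Delta_x$ now denote final values.

\emph{Comparing with the best profile.} By~\eqref{eq:rx}, each of the $m$ terms of $\ell_\tau(P_\tau)$ is at least $1-5/(kr_x)$. Therefore
\begin{equation}
\label{eq:ours}
\sum_\tau\ell_\tau(P_\tau)\ge Rm-\frac5k\sum_xc_x\ge Rm-\frac{25R2^\beta n}{k}.
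\end{equation}
Let $P^*$ be a $\beta$-normal profile attaining $\OPT_\beta(w^J)$. We have $E_x\le w_x^J$ and $\sum_x(y_x^*)^2\le n$. By~\eqref{eq:delta} and Cauchy--Schwarz,
\begin{equation}
\label{eq:theirs}
\sum_\tau\ell_\tau(P^*)=\sum_xE_xp_x^*+p^*\sum_x\Delta_x-\sum_xy_x^*\Delta_x
\le\OPT_\beta(w^J)+n+kn\sqrt{5R2^\beta}.
\end{equation}
Since $2^\beta\ge8$, we have $3k+1+k\sqrt{5\cdot2^\beta}\le2k2^\beta$. Combining Lemma~\ref{lem:regret} with~\eqref{eq:ours} and~\eqref{eq:theirs}, and then using~\eqref{eq:params},
\[
Rm\le\OPT_\beta(w^J)+Rn\Big(\frac{25\cdot2^\beta}{k}+\frac{2k2^\beta}{\sqrt R}\Big)\le\OPT_\beta(w^J)+\eta Rm .
\]
Finally, Lemma~\ref{lem:opt}(b) gives $\OPT_\beta(w^J)\le(1-\eta)\OPT_b(w^J)$. Rearranging proves the lemma.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. By Lemmas~\ref{lem:epoch} and~\ref{lem:opt}(c), the complete epochs contained in an interval $I$ have at most $\OPT_b(w^I)$ false positives in total. The interval meets at most two other epochs, which add at most $2Rm=O(n)$. This proves (a).

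For (b), let $c=\gamma/2$, and note that $3/k\le\eta\epsilon/2$. In the first round, every negative has rate $r\le2^{-\beta}+3/k\le(1-\eta/2)\epsilon$. The number of false positives in that round is dominated by $\mathrm{Bin}(|Q|,r)$, whose mean is at most $m/2$. So w.h.p.\ the first round never ends. The slack $\eta\epsilon|Q|/2$ absorbs the contribution of the failure events.

For (c), by~\eqref{eq:exposure} any query is a false positive with conditional probability at most $r\le e2^{-\beta}+3/k\le e\epsilon-\eta\epsilon/2$. The slack absorbs the probability of giving up. \qed

\subsection{Proof of Theorem~\ref{thm:small}}
\label{sec:small}

We spend all but a constant number of bits per element on a static filter that never changes, and run the Hindsight Filter on the queries that pass it. The static filter follows~\cite{DP,Porat}. We include a proof because we need both independence and constant query time for long fingerprints.

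\begin{lemma}
\label{lem:static}
For any integer $1\le a=O(\log n)$, there is a static filter for $S$ that accepts the negatives independently with probability $2^{-a}$ and is built in $O(n)$ expected time. W.h.p.\ it fits in $(a+\delta/4)n$ bits, with $O(1)$ query time.
\end{lemma}
\begin{proof}
Let $f:U\to\{0,1\}^a$ be a hash function, and hash $U$ into $N=\lceil n/B\rceil$ buckets for a large constant $B$. A bucket with $n_i$ elements of $S$ stores a seed and $n_i$ cells of $a$ bits. Hashing $x$ together with the seed gives a vector in $\{0,1\}^{n_i}$. This vector is uniform if $n_i\le2B$, and is a uniform unit vector otherwise. The filter accepts $x$ if the XOR of the cells selected by this vector equals $f(x)$. At most $2B$ cells are read.

Choose the least seed for which the vectors of the $n_i$ stored elements are linearly independent over $\mathbb F_2$, and solve for cells that accept all of them. The values of $f$ on negatives are not used, so negatives are accepted independently with probability $2^{-a}$.

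A seed succeeds with probability at least $1/4$ if $n_i\le2B$, and with probability $n_i!/n_i^{n_i}\ge e^{-n_i}$ otherwise. The time bound follows from~\eqref{eq:mgf}. The number of stored elements in buckets with $n_i>2B$ has mean at most $ne^{-B/3}$ by a Chernoff bound, and is $O(n/B)$ w.h.p.\ by McDiarmid's inequality. By Lemma~\ref{lem:seeds}, the seeds have total length $O(n/B)$. Using~\cite{RRR} for the seeds, and for the bucket sizes written in unary, the total space is $an+O((n/B)\log B)$ bits.
\end{proof}

Let $b_0=\lceil\log(64/\delta)\rceil$ and $a=\lfloor b\rfloor-b_0$. If $a\le0$, Theorem~\ref{thm:main} applies directly. Otherwise, put the filter of Lemma~\ref{lem:static} in front of a Hindsight Filter with parameters $b_1=b-a+\delta/2\le b_0+2$ and $\delta/4$. The total space is $(b+\delta)n$; as before, we give up if the static filter does not fit.

Let $W$ be the set of negatives that pass the static filter. Given $W$, the inner filter sees a fixed sequence. Fix an interval $I$ and a $b$-normal profile $P$ attaining $\OPT_b(w^I)$. Define a profile $P'$ by
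\[
p'=2^ap,\qquad p'_x=2^ap_x\ \text{ for }x\in W,\qquad p'_x=p'\ \text{ for }x\notin W.
\]
Here $p'\le e2^{-b_0}\le\delta/20$. Let $\Sigma=\sum_x\dd{p_x}{p}$, which is at most $n\log e$ by (D1) and normality. Each negative is in $W$ with probability $2^{-a}$, so (D2) gives
\[
\E\Big[\sum_x\dd{p'_x}{p'}\Big]\le\frac{\Sigma}{1-p'}\le\Sigma+\frac{\delta n}6 .
\]
The terms of this sum are independent, and they lie in $[0,1]$ by (D1). By a Chernoff bound, the sum is at most $\Sigma+\delta n/2$ with probability $1-e^{-\Omega(n)}$. In that case $\size(P')\le\size(P)-an+\delta n/2\le b_1n$. Theorem~\ref{thm:main}(a) now yields
\[
\E[\FP(I)]\le\E\Big[\sum_{x\in W}w_x^I\,2^ap_x\Big]+O(n)=\OPT_b(w^I)+O(n).
\]

For (b), let $c$ be half of the corresponding constant of the inner filter. Then $|Q\cap W|$ has mean $2^{-a}|Q|\le cn2^{b_1}$, and w.h.p.\ it is at most $2cn2^{b_1}$. By Theorem~\ref{thm:main}(b), the expected number of false positives is at most $2^{-b_1-a}|Q|=2^{-\delta/2}\epsilon|Q|$, apart from failure events. Since $\epsilon\ge1/\poly(n)$, the factor $2^{-\delta/2}$ absorbs those. \qed

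\section{The Optimum on Skewed Workloads}
\label{sec:skew}

In this section we evaluate $\OPT_b$. Section~\ref{sec:lower} shows that these values are the best that any filter can achieve.

\paragraph{Small supports.}
Define
\begin{equation}
\label{eq:psi}
\psi(s,t)=\min_{0<p<1}\Big(s\log\frac1p+t\log\frac1{1-p}\Big)=s\log\frac{s+t}s+t\log\frac{s+t}t .
\end{equation}
Since $\dd{0}{p}=\log\frac1{1-p}$, weights supported on exactly $K$ negatives have $\OPT_b=0$ if and only if $\psi(n,K)\le bn$. As $\epsilon\to0$, the threshold is $K=(1+o(1))\,n/(e\epsilon)$. Below it, the Hindsight Filter incurs $O(n)$ false positives in total. On the other hand, by Lemma~\ref{lem:opt}(a), the uniform distribution $D$ on $K$ negatives has
\begin{equation}
\label{eq:uniform}
\OPT_b(D)\ge\epsilon-n/K .
\end{equation}
Taking $K=2n/\epsilon$ gives the example in the introduction.

\paragraph{The shape of an optimal profile.}
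Suppose that $\lambda>0$, $0<p<1$, and
\begin{equation}
\label{eq:gibbs}
p_x=\frac{pe^{-\lambda w_x}}{1-p+pe^{-\lambda w_x}},\qquad\sum_x(p-p_x)=n(1-p).
\end{equation}
Then all partial derivatives of the convex function $\lambda\sum_xw_xp_x+(\ln2)\,\size(P)$ vanish. So this profile attains $\OPT_b(w)$ for $b=\size(P)/n$. Note that it does not behave like a cache, which would fix the most popular negatives and ignore the rest. Instead, the odds of accepting a negative fall exponentially with its popularity.

\begin{theorem}
\label{thm:zipf}
Fix $z>1$, and let $D$ give the $i$th negative a probability proportional to $i^{-z}$. If $\epsilon\to0$ and $u=\omega(n/\epsilon)$, then
\[
\OPT_b(D)=(1+o(1))\,\frac{\Gamma(1-1/z)^z}{z\,\zeta(z)}\Big(\frac en\Big)^{z-1}\epsilon^z .
\]
\end{theorem}
\begin{proof}
Write $\Gamma$ for $\Gamma(1-1/z)$. Fix a constant $\theta>0$ and take $p=\theta\epsilon$ in~\eqref{eq:gibbs}. Parametrize $\lambda$ by $a$, where $v_i=\lambda D(i)=(a/i)^z$; thus $\lambda\sim a^z\zeta(z)$. Uniformly in $i$,
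\[
p_i\sim pe^{-v_i},\qquad p-p_i\sim p(1-e^{-v_i})\sim-\ln(1-p+pe^{-v_i}).
\]
When $a=\Theta(n/\epsilon)$ we have $a\to\infty$ and $a=o(u)$, so comparison with integrals gives
\[
\sum_i(1-e^{-v_i})\sim a\int_0^\infty(1-e^{-t^{-z}})\,dt=a\Gamma,\qquad
\sum_iv_ie^{-v_i}\sim a\int_0^\infty t^{-z}e^{-t^{-z}}\,dt=\frac{a\Gamma}z .
\]
By continuity, the second equation of~\eqref{eq:gibbs} has a solution $a\sim n/(p\Gamma)$. For this solution, $\sum_iv_ip_i\sim n/z$. The identity $(\ln2)\,\dd{p_i}{p}=-\ln(1-p+pe^{-v_i})-v_ip_i$ now gives
\[
\frac{\size(P)}n=b+\log\frac{e^{1-1/z}}\theta+o(1),\qquad
\sum_iD(i)p_i\sim\frac n{z\lambda}\sim\frac{(\theta\epsilon\Gamma)^z}{z\,\zeta(z)\,n^{z-1}} .
\]
This profile is optimal for its own size, and $\OPT_b$ is nonincreasing in $b$. Letting $\theta$ approach $e^{1-1/z}$ from above and from below proves the theorem.
\end{proof}

\section{Instance Optimality and Dynamic Optimality}
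\label{sec:lower}

So far we have compared the Hindsight Filter with profiles. We now compare it with arbitrary data structures.

\subsection{Definition}

Fix $S$ and a distribution $D$ on $U$. A filter written for this particular $S$ needs no memory at all, so we hide the names of the elements. Draw a uniform permutation $\pi$ of $U$, and call $\pi(x)$ the \defn{label} of $x$. Draw $q_1,\ldots,q_T$ independently from $D$. The filter stores $\pi(S)$ and receives the queries $\pi(q_1),\ldots,\pi(q_T)$. Relabeling makes no difference to a filter that uses elements only through ideal hash functions and equality tests.

\begin{definition}
A \defn{$b$-competitor} is an algorithm, which may depend on $S$, $D$, and $T$, with a state of $\lfloor bn\rfloor$ bits and a free random string. Its answer is a function of the state, the label queried, the time, and the random string. Before each query, its state is replaced by an arbitrary function of $\pi$, the earlier queries, and the random string. The only requirement is that the new state accept all of $\pi(S)$.

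The competitor is \defn{online} if its state depends only on $\pi(S)$, the labels of the earlier queries, and the random string.
\end{definition}

Every filter with $bn$ local bits is an online $b$-competitor, whatever its running time and its use of remote storage. A general competitor is stronger, since it knows from the start which labels are popular.

\subsection{Lower Bounds}

\begin{theorem}
\label{thm:instance}
Let $3\le b=O(\log n)$ and $b^+=b+\log(u+1)/n$. Let $\F$ be the filter of Theorem~\ref{thm:small} with parameters $b+\delta/2$ and $\delta/2$, so that $\F$ uses $(b+\delta)n$ bits. For every $S$ and $D$, every $T\le\poly(n)$, and every $b$-competitor $\A$, the numbers of false positives satisfy:
\begin{enumerate}
\item $\E[\FP_\A]\ge T\cdot\OPT_{b^+}(D)$;
\item $\E[\FP_\F]\le\E[\FP_\A]+O(n)$;
\item if $\A$ is online and $u=\omega(n/\epsilon^2)$, then $\E[\FP_\F]=O(\E[\FP_\A])$.
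\end{enumerate}
The hidden constants do not depend on $b$, $S$, $D$, or $\A$.
\end{theorem}

The proof rests on the following lemma, which says that every encoding obeys the size constraint in~\eqref{eq:opt}. It also gives $\OPT_b(w^I)$ a meaning for individual sequences. No static filter of $bn$ bits, even one built with full knowledge of the queries in $I$, has fewer than $\OPT_{b^+}(w^I)$ expected false positives there.

\begin{lemma}
\label{lem:lower}
Let $F$ be chosen, as a function of $\pi$, from a fixed family of at most $2^{bn}$ subsets of $U$, in such a way that $\pi(S)\subseteq F$ always. Then the profile given by $p=\E[|F|]/u$ and $p_x=\Pr[\pi(x)\in F]$ has size at most $b^+n$.
\end{lemma}
\begin{proof}
Let $H$ denote entropy and $H_2$ the binary entropy function. Put $X=\pi^{-1}(F)$, $\rho(F)=|F|/u$, and $\rho_x(F)=\Pr[x\in X\mid F]$ for $x\in U$.

The preimage of a fixed set of size $f$ is a uniform set of size $f$. So each value of the pair $(F,X)$ with $|F|=f$ has probability at most $1/\binom uf\le(u+1)2^{-uH_2(f/u)}$. Hence
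\[
\E\big[uH_2(\rho(F))\big]-\log(u+1)\le H(F,X)\le bn+\E\Big[\sum_{x\in U}H_2(\rho_x(F))\Big].
\]
Since $\sum_{x\in U}\rho_x(F)=u\rho(F)$, we have
\[
uH_2(\rho(F))-\sum_{x\in U}H_2(\rho_x(F))=\sum_{x\in U}\dd{\rho_x(F)}{\rho(F)}.
\]
The expectation of this sum is therefore at most $b^+n$. By joint convexity of $d$, we get $\sum_{x\in U}\dd{p_x}{p}\le b^+n$. Each $x\in S$ has $p_x=1$ and contributes $\log(1/p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:instance}]
(a) Fix a time $t$, the random string, and $q_1,\ldots,q_{t-1}$. The set of labels that $\A$ accepts at time $t$ satisfies the hypothesis of Lemma~\ref{lem:lower}, and $q_t$ is independent of $\pi$. So query $t$ is a false positive with probability $\sum_xD(x)p_x\ge\OPT_{b^+}(D)$.

(b) Let $b'=b+\delta/2\ge b^+$, and let $w$ count all $T$ queries. By Lemma~\ref{lem:opt}(c) and part (a),
\begin{equation}
\label{eq:jensen}
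\E[\OPT_{b'}(w)]\le T\cdot\OPT_{b'}(D)\le\E[\FP_\A].
\end{equation}
Relabeling does not change $\OPT_{b'}(w)$, so Theorem~\ref{thm:small}(a) gives the claim.

(c) Applying part (b) of Theorem~\ref{thm:small} when $\epsilon|Q|\le cn$, and part (a) otherwise, shows that
\[
\E[\FP_\F]\le\E[\OPT_{b'}(w)]+O\big(\E[\min\{\epsilon|Q|,n\}]\big).
\]
By~\eqref{eq:jensen}, it suffices to bound the last term. Fix the random string and all of $q_1,\ldots,q_T$. Suppose that $q_t$ is the first occurrence of a negative, and that at most $n/\epsilon$ distinct negatives precede it. Given everything on which the state of $\A$ depends, $\pi(q_t)$ is uniform outside a known set of at most $2n/\epsilon$ labels. By Lemma~\ref{lem:lower}, the accepted set has expected density $p\ge2^{-b^+}=(1-o(1))\epsilon$. So query $t$ is a false positive with probability at least $p-2n/(\epsilon u)=(1-o(1))\epsilon$. Summing over such $t$ and averaging gives $\E[\FP_\A]\ge(1-o(1))\,\E[\min\{\epsilon|Q|,n\}]$.
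\end{proof}

\subsection{Competing with Schemes That Know the Future}

On an arbitrary sequence, a competitor that knows the future and rebuilds for free need never err. As in paging, the meaningful comparison charges for what is fetched. We charge one unit for each bit.

\begin{definition}
An \defn{offline $b$-scheme} has a local machine with a state of $\lfloor bn\rfloor$ bits, and a remote machine that is given the stored set and a forecast of the entire query sequence. The machines share a clock and a random string, and have unlimited computing power. The remote machine chooses the initial local state.

On each query, the local machine either answers \absent{} on its own or makes a \defn{contact}. In a contact it may send anything. It then receives one or more bits, deciding for itself when to stop. In either case it may update its state. It must never answer \absent{} on its own to a stored element, even if the query departs from the forecast. The \defn{cost} is the total number of bits received.
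\end{definition}

We fix $S$ and an arbitrary sequence $q_1,\ldots,q_T$, on both of which the scheme may depend. We relabel them by a uniform $\pi$ as before, and we give the remote machine the correct forecast $\pi(q_1),\ldots,\pi(q_T)$.

The Hindsight Filter is such a scheme, and it ignores the forecast. It makes a contact whenever it answers \present{}, and receives one bit saying whether the query is stored. After a false positive it receives the increase of one repair seed in unary, and at the end of a round it receives the new tables. By Lemma~\ref{lem:repair}, the seeds and tables take $O(n)$ expected bits per round.

\begin{theorem}
\label{thm:dynamic}
Fix constants $b\ge3$ and $\delta\in(0,1]$, and let $u=\omega(n)$. Let $\F$ be the Hindsight Filter with parameters $b+\delta/2$ and $\delta/2$. For every $S$, every sequence of $T\le\poly(n)$ queries, and every offline $b$-scheme $\A$,
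\[
\E[\mathrm{cost}(\F)]=O\big(\E[\mathrm{cost}(\A)]+n\big).
\]
\end{theorem}

Recall $\psi$ from~\eqref{eq:psi}. Let $\kappa>1$ solve $\psi(1,\kappa)=b+\delta/2$, and let $K=\lfloor\kappa n\rfloor$. Greedily divide the sequence into \defn{phases}, which are maximal intervals with at most $K$ distinct negatives. Every phase but the last has exactly $K$. By continuity, there is a constant $\alpha\in(0,1/2)$ with
\begin{equation}
\label{eq:alpha}
\psi(1-\alpha,\kappa-\alpha)>b+\alpha+\kappa H_2(\alpha/\kappa).
\end{equation}

\begin{lemma}
\label{lem:phase}
In a phase with exactly $K$ distinct negatives, $\A$ receives more than $j=\lfloor\alpha n\rfloor$ bits with probability $1-2^{-\Omega(n)}$.
\end{lemma}
\begin{proof}
Fix the random string. Every query to a stored element needs a contact, so we may assume that at most $j$ distinct elements of $S$ are queried in the phase. Let $S'\subseteq S$ consist of $n-j$ elements that are not.

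Fix a state $L$ and a string $\sigma\in\{0,1\}^j$. Simulate the local machine on the phase, starting from $L$ and supplying the bits of $\sigma$ as it asks for them. Let $F_t$ be the set of labels on which it would make a contact at time $t$. Call $(L,\sigma)$ \defn{good} if the simulation never runs out of bits and $\pi(S)\subseteq F_t$ at every time $t$ of the phase. If the real execution receives at most $j$ bits, then its starting state and its received bits, padded to length $j$, form a good pair. This uses the requirement that the scheme be correct when a query departs from the forecast.

We bound the probability that a fixed pair is good. Reveal the label of an element when it is first queried in the phase. Let $G_t$ be the set of labels that are unrevealed just before time $t$ and lie in $F_s$ for all times $s\le t$ of the phase. This set is determined by the labels revealed before time $t$. Let $G$ be the set of labels that are never revealed and lie in every $F_s$. Then $G\subseteq G_t\subseteq F_t$.

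Suppose that the pair is good and that $|G|=g$. There are at most $j$ contacts. So there is a set $Y$ of $K-j$ negatives of the phase such that each $x\in Y$, at its first occurrence $t$, has $|G_t|\ge g$ and $\pi(x)\notin G_t$. In addition, $\pi(S')\subseteq G$.

Now fix $g$ and $Y$. For each $x\in Y$, the event just described has probability at most $1-g/u$ given the labels revealed earlier. Given all labels revealed in the phase, the probability that $|G|=g$ and $\pi(S')\subseteq G$ is at most
\[
\Big(\frac g{u-K-j}\Big)^{n-j}=\Big(\frac gu\Big)^{n-j}2^{o(n)} .
\]
By~\eqref{eq:psi}, $(g/u)^{n-j}(1-g/u)^{K-j}\le2^{-\psi(n-j,K-j)}$. Summing over $L$, $\sigma$, $g$, and $Y$, a good pair exists with probability at most
\[
2^{bn+j}\,(u+1)\binom Kj\,2^{-\psi(n-j,K-j)+o(n)} .
\]
This is $2^{-\Omega(n)}$ by~\eqref{eq:alpha}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
Suppose that there are $M$ phases and $T_S$ queries to stored elements. The cost of $\A$ is at least $T_S$, and by Lemma~\ref{lem:phase} its expectation is $\Omega((M-1)n)$.

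Since $\psi(n,K)\le(b+\delta/2)n$, every phase $I$ has $\OPT_{b+\delta/2}(w^I)=0$. By Theorem~\ref{thm:main}(a), $\F$ incurs $O(Mn)$ expected false positives, and so it has $O(M)$ rounds in expectation. Its expected cost is therefore $T_S+O(Mn)$.
\end{proof}

Counting bits rather than contacts is necessary. Let $b\ge5$ be constant, and let the queries be uniform over the negatives. An offline scheme can hold a table that rejects the current block of $n$ queries while it fetches a table for the next block. The construction of Lemma~\ref{lem:maintable}, with background rate $1/2$ and rate $0$ on the block, fits each table in $9n/4$ bits. This scheme makes one contact of $O(\log n)$ bits every $\log n$ queries. By~\eqref{eq:uniform} and Theorem~\ref{thm:instance}(a), any filter with $O(n)$ bits and no forecast makes contacts on a constant fraction of the queries. So against offline schemes that receive $O(1)$ words per contact, the competitive ratio in contacts is $\Omega(\log n)$. Theorem~\ref{thm:dynamic} shows that the Hindsight Filter matches this bound as well.

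\appendix
\section{Symbol Table}
\label{sec:symbols}

\begin{center}
\begin{tabular}{|c|l|}
\hline
Symbol & Meaning\\
\hline\hline
$n$, $u$, $T$ & Sizes of the stored set, the universe, and the query sequence\\ \hline
$Q$ & Distinct negatives in the query sequence\\ \hline
$b$, $\epsilon$ & Bits per element of the benchmark, and $2^{-b}$\\ \hline
$\delta$, $\beta$ & Extra bits per element, and the profile budget $b+\delta/2$\\ \hline
$w^I_x$ & Number of queries to $x$ in the interval $I$\\ \hline
$p$, $p_x$, $y_x$ & Background rate, rate of $x$, and discount $p-p_x$\\ \hline
$r$, $r_x$ & Rounded rates, which are multiples of $1/k$\\ \hline
$m$, $R$ & False positives per round, and rounds per epoch\\ \hline
$c_x$, $E_x$, $\Delta_x$ & Score of $x$, number of its exposures, and their difference\\ \hline
$P_\tau$, $\ell_\tau$ & Profile chosen in round $\tau$, and estimated loss function of that round\\ \hline
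$\pi$ & Random relabeling of the universe\\ \hline
$\psi(n,K)$ & Least size of a profile that rejects $K$ given negatives\\ \hline
\end{tabular}
\end{center}

\end{document}
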